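# Cosmological redshift and redshift rapidity of a black hole in an expanding universe: Determining the Hubble constant from four megamasers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Schwarzschild-de Sitter model of megamaser redshifts constrains only the combinations $M/r_d$ and $H_0r_d$, and needs an external prior to separate the Hubble constant from the black hole mass and distance. We remove this need. First, we derive the sky position, redshift and redshift rapidity of a circular emitter at arbitrary azimuth and inclination, for a black hole in a flat universe with matter and a cosmological constant. Light bending and the cosmological redshift are kept to all orders. We then prove that two high-velocity and two systemic masers determine the mass, distance, recession redshift and sky position of the black hole uniquely, and hence $H_0$ for a given matter fraction. The four orbital radii and azimuths are unknown, and no two masers need share an orbit. The theorem holds for a flat disk of known orientation with orbital speeds up to about 1500 km s$^{-1}$, under an explicit separation condition on the systemic pair. It includes a global stability bound, and three masers in an edge-on disk cannot suffice. We also find that aberration lowers the published Schwarzschild-de Sitter mass-to-distance ratios by 1.1–3.3%.

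## 1 Introduction

Water megamasers trace thin, nearly circular disks around the black holes of active galactic nuclei. Their positions, velocities and accelerations provide geometric distances [1, 2]. From these, the Megamaser Cosmology Project obtained $H_0=73.9\pm3.0$ km s$^{-1}$ Mpc$^{-1}$ [3], and a recent reanalysis found $71.6\pm3.7$ km s$^{-1}$ Mpc$^{-1}$ [4]. Both analyses fit a Keplerian disk with relativistic corrections. Each maser adds an unknown radius and azimuth, and the best fit is located by numerical search.

A complementary program expresses black hole parameters through general relativistic frequency shifts [5, 6]. Villaraos et al. [7] applied its Schwarzschild-de Sitter (SdS) version to five galaxies. They measured $M/r_d$ and $H_0r_d$, and separated the factors with a Gaussian prior on $H_0$. They left two tasks open: to include matter, and to replace the prior by the redshift rapidity, the time derivative of the redshift introduced into this program in [8].

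Existing analytic inversions require special configurations. The Schwarzschild formulas of [8] use emitters on the midline and near the line of sight (LOS). Those of [9] use pairs of emitters that share an orbit and lie symmetrically about the LOS. They treat the emission angle in a Euclidean approximation and take the redshift of the host as an input. Ref. [10] gives a forward model for static spherical metrics, including SdS, and inverts it for a static detector with the help of an additional angular observable. To our knowledge, it has not been proved, even for the Keplerian model, that masers at unrelated and unknown places determine the distance when the position and redshift of the black hole are also unknown.

In this work we prove such a theorem in general relativity and address both tasks of [7]. Section 2 derives the observables, and section 3 compares two arbitrary configurations of masers. Section 4 contains the theorem and its consequences, which are discussed in section 5. Appendix A bounds the light bending.

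## 2 Redshift in Schwarzschild-de Sitter and Einstein-Straus spacetimes

In geometrized units, the metric near the black hole is

$$ds^2=-f\,dt^2+f^{-1}dr^2+r^2d\Omega^2,\qquad f=1-\frac{2M}{r}-\frac{\Lambda r^2}{3}. \tag{2.1}$$

In the Einstein-Straus model [11, 12], this metric fills a vacuole of radius $R_b$, with $M=\frac{4\pi}{3}\rho_mR_b^3$. Outside lies a flat Friedmann universe with scale factor $a$, dust density $\rho_m$ and the same $\Lambda$. Without dust, (2.1) extends to the detector and we recover the setting of [7].

### 2.1 Geodesic motion of massive particles

A circular geodesic of radius $r_e$ has

$$U^t_e=(1-3m)^{-1/2},\qquad \Omega_e^2=\frac{M}{r_e^3}-\frac{\Lambda}{3},\qquad m=\frac{M}{r_e},$$

where $\Omega_e=d\phi/dt$. Let $\theta_0$ be the angle between the disk axis and the LOS, and put $\iota=\sin\theta_0$. We measure $\phi$ from the point of the orbit nearest to the detector. The angle $\psi$ between emitter and detector, as seen from the black hole, then obeys $\cos\psi=\iota\cos\phi$.

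### 2.2 Geodesic motion of a distant detector

The detector is comoving and has areal radius $r_d$. Suppose that it receives a photon of unit frequency at an angle $\Theta$ from the black hole. By spherical symmetry, the photon has the conserved angular momentum $L=r_d\sin\Theta$.

In the region (2.1) the photon also has a conserved energy $E$. If a radially moving observer with energy $\mathcal E$ and velocity $U^r$ sees it with frequency $\omega$ at an angle $\Theta'$, then

$$E=\omega\,(\mathcal E+U^r\cos\Theta').$$

In SdS we apply this relation to the detector of [7]. In the Einstein-Straus model we apply it at the boundary of the vacuole, where $\mathcal E=1$, $U^r=HR_b$ and $\omega=a_d/a_b$.

We now take the distant-detector limit: $M,r_e\to0$, with $m$, $r_d$ and the cosmology fixed. Since $R_b\propto M^{1/3}$, the quantities $r_e/R_b$, $HR_b$ and $\Lambda r_e^3/M$ vanish. Therefore

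$$E\to K=1+Z_c,\qquad b=\frac LE\to D\sin\Theta,\qquad D=\frac{r_d}{K}. \tag{2.2}$$

Here $Z_c$ is the cosmological redshift, equal to $H_0r_d$ in SdS, and $D$ is the angular diameter distance. The factor $K$ in $b$ is the known aberration for a receding observer [13, 14].

The angle swept by the ray beyond $R_b$ is of order $b/R_b$, so the bending becomes that of Schwarzschild spacetime. The drift of $E$ contributes a term of order $H_0Z_c$ to $\dot Z$, whereas the orbital term grows as $1/M$. For a typical megamaser, $r_e/R_b\sim10^{-5}$ and these two rates are about $10^{-12}$ and $10^{-5}$ yr$^{-1}$. All statements below refer to this limit. No expansion in $m$ or $Z_c$ is made.

### 2.3 Geodesic motion of photons

Define

$$\nu=m\sqrt{1-2m},\qquad F(\nu)=\frac{dm}{d\nu}=\frac{\sqrt{1-2m}}{1-3m}.$$

Let $\chi$ be the angle between the ray and the outward radial direction in the static frame, and let $\alpha$ be its value at emission. Along the ray, the local values of $m$ and $\nu$ obey $\nu=(M/b)\sin\chi$ and $dm/d\psi=(M/b)\cos\chi$. Thus $d\psi=F\,d\chi$, and

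$$b=\frac{M\sin\alpha}{\nu},\qquad \psi=\int_0^\alpha F\!\left(\nu\,\frac{\sin\chi}{\sin\alpha}\right)d\chi . \tag{2.3}$$

This integral remains regular when the ray passes through a periastron. We consider the direct image and set

$$p(\nu,\phi)=\frac{\sin\alpha}{\sin\psi}\,\sin\phi .$$

The function $p$ is odd in $\phi$ and reduces to $\sin\phi$ in flat space.

### 2.4 Frequency shift and redshift rapidity

Let $x$ be the sky coordinate along the line of nodes, increasing towards the receding side, and let $x_0$ be its value for the black hole. The component of the impact parameter along this line is $b_x=b\sin\phi/\sin\psi=Mp/\nu$.

The angular momentum of the photon about the disk axis is $-\iota Eb_x$. Hence $1+Z=KU^t_e(1+\iota\Omega_eb_x)$, which is the formula of Luminet [15] multiplied by $K$. Per unit proper time of the detector, the emitter advances at the rate $\dot\phi=\Omega_eU_e^t/(1+Z)$.

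We introduce

$$\mu=\frac MD,\qquad \sigma=\frac{KM}{D^2},\qquad \rho=\frac\mu\nu,\qquad \beta=\sqrt{\frac{m}{1-2m}},$$

$$g=-\tfrac12\ln(1-3m),\qquad N=(1-2m)^{3/2}(1-3m).$$

Here $\rho$ is the angular radius of the orbit and $\beta$ is the orbital speed. Using $\Omega_eM/\nu=\beta$, we obtain the three observables

$$\theta\equiv x-x_0=\rho\,p, \tag{2.4}$$

$$\ell\equiv\ln(1+Z)=\ln K+g+\ln(1+w),\qquad w=\iota\beta p, \tag{2.5}$$

$$A\equiv(1+Z)\dot Z=\frac{\iota\,\sigma\,p_\phi}{N\rho^2}, \tag{2.6}$$

where $p_\phi=\partial p/\partial\phi$.

### 2.5 The Hubble constant

For a given matter fraction $0\le\Omega_m\le1$, the Friedmann equation gives

$$H_0=\frac{I(K)}{KD},\qquad I(K)=\int_1^K\frac{dt}{\sqrt{\Omega_mt^3+1-\Omega_m}},\qquad D=\frac{K\mu}{\sigma}. \tag{2.7}$$

In SdS, $I=K-1$.

Multiplying $M$, $D$, $H_0^{-1}$ and every $r_e$ by a common factor leaves all positions and redshifts unchanged. No number of such measurements can therefore determine $H_0$, which is the degeneracy met in [7]. The rapidity breaks this symmetry, but it also depends on the unknown radius and azimuth of each maser. It remains to show that these can be eliminated.

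## 3 Analysis of megamaser systems

### 3.1 Admissible configurations

We take the orientation of the disk as known, as in [7]. A *configuration* consists of $(M,D,K,x_0)$ and four pairs $(\nu_i,\phi_i)$. Fix a speed bound $V\le1/200$. We call a configuration *admissible* if:

1. All four orbital speeds satisfy $\beta_i\le V$.
2. Masers 1 and 2 are high-velocity features: $|\phi_1-90^\circ|\le10^\circ$, $|\phi_2+90^\circ|\le10^\circ$ and $|w_1|,|w_2|\ge V/5$.
3. Masers 3 and 4 are systemic features on opposite sides of the LOS: $-10^\circ\le\phi_4<0<\phi_3\le10^\circ$.

These conditions are invariant under the scaling of section 2.5, so they place no restriction on $H_0$.

Since $\nu\le m\le V^2\le2.5\times10^{-5}$, appendix A gives $|\nu p_\nu|,|\nu p_{\nu\phi}|\le6\times10^{-4}$ and

$$\begin{aligned}
&0.9845\le p\le1.0003,&&|p_\phi|\le0.1743,&&p_{\phi\phi}\le-0.982&&(|\phi-90^\circ|\le10^\circ),\\
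&|p|\le0.1737,&&0.9842\le p_\phi\le1.0006,&&|p_{\phi\phi}|\le0.176&&(|\phi|\le10^\circ).
\end{aligned} \tag{3.1}$$

In particular, condition 2 implies $\iota\ge0.1999$. Direct differentiation gives

$$0\le\frac{d\ln\beta}{d\ln\nu}-\frac12\le4\times10^{-5},\qquad \left|\frac{d\ln N}{d\ln\nu}\right|\le1.6\times10^{-4},\qquad 0\le\frac{dg}{d\ln\nu}\le1.51\,m. \tag{3.2}$$

Now consider two admissible configurations with the same values of $x_i$ and $A_i$. They need not be close to each other. For any quantity $q$, write $\Delta q=q'-q$, $\bar q=(q+q')/2$ and $q^L=\Delta q/\Delta\ln|q|$. For positive $q,q'$, the logarithmic mean obeys $\sqrt{qq'}\le q^L\le\bar q$. Set

$$k=\Delta\ln K,\qquad u=\tfrac12\Delta\ln\mu,\qquad s=\Delta\ln\sigma,\qquad \xi=\Delta x_0 .$$

For each maser, set $h=\Delta\ln\rho$ and $\delta=\Delta\ln\nu=2u-h$. By (3.2), $\Delta\ln N=n\delta$ with $|n|\le1.6\times10^{-4}$.

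We will derive exact relations of the form

$$\Delta\ell_i=k+W_i\,(u-\lambda_is)+P_i\,\xi+E_i . \tag{3.3}$$

The high-velocity masers turn out to have $\lambda\approx0$ and $P>0$. The systemic masers have $\lambda\approx3/4$ and $P<0$. These two contrasts fix $s$ and $\xi$, respectively.

### 3.2 High-velocity masers

Consider maser 1. The segment joining its two positions in the $(\ln\nu,\phi)$ plane stays in the sector of (3.1). Integrating along it gives

$$\Delta\ln p=c_1\Delta\phi+c_2\delta,\qquad \Delta p_\phi=-c_3\Delta\phi+c_4\delta,$$

with $|c_1|\le0.1771$, $c_3\ge0.982$ and $|c_2|,|c_4|\le6.1\times10^{-4}$.

Since $A$ is fixed, (2.6) gives $\Delta p_\phi=c_5(2h-s+n\delta)$. Here $c_5=(p_\phi)^L$, or $c_5=0$ if $A=0$. Eliminating $\Delta\phi$, we find

$$\Delta\ln p=-\kappa(2h-s)+c_6\delta,\qquad \kappa=\frac{c_1c_5}{c_3},\qquad |c_6|\le7.3\times10^{-4}.$$

The coefficient $\kappa$ is almost nonnegative. If $c_5>0$, then $p_\phi>0$ at both ends of the segment. By (A.1), $\cos\phi\ge-6\times10^{-4}$ at both ends, and hence throughout, so $p_\phi\ge-1.2\times10^{-3}$ on the segment. The case $c_5<0$ is symmetric. Thus

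$$-0.0003\le\kappa\le0.0315 .$$

Put $X=\Delta\ln|\theta|=-\xi/\theta^L$. By (2.4), $X=h+\Delta\ln p$, and so

$$(1-2\kappa-c_6)\,h=X-\kappa s-2c_6u. \tag{3.4}$$

The mean value theorem gives $\Delta\ln(1+w)=\tilde w\,\Delta\ln|w|$, where $\tilde w=w_*/(1+w_*)$ for some intermediate value $w_*$. Hence $0.1989V\le|\tilde w|\le1.0054V$. By (3.2),

$$\Delta g+\tilde w\,\Delta\ln\beta=\tilde w\,(\tfrac12+\gamma)\,\delta,\qquad |\gamma|\le0.039 .$$

Since $\Delta\ln|w|=\Delta\ln\beta+X-h$, equation (2.5) becomes

$$\Delta\ell=k+\tilde w\left[(1+2\gamma)u+X-(\tfrac32+\gamma)h\right].$$

We substitute (3.4) and define

$$C=\frac{3/2+\gamma}{1-2\kappa-c_6}\in[1.45,\,1.65],\qquad C'=1+2\gamma+2c_6C\in[0.919,\,1.081].$$

The result is (3.3) with $W=C'\tilde w$, $\lambda=-C\kappa/C'$, $P=(C-1)\tilde w/\theta^L$ and $E=0$.

For maser 2, the reflection $\phi\to-\phi$ gives the same estimates, with both $\tilde w$ and $\theta^L$ negative. Therefore, for $i=1,2$,

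$$W_1>0>W_2,\qquad 0.18V\le|W_i|\le1.09V,\qquad -0.057\le\lambda_i\le0.001,\qquad P_i>0,\qquad E_i=0. \tag{3.5}$$

### 3.3 Systemic masers

We integrate $\ln p_\phi$ and $p$ along the corresponding segment and eliminate $\Delta\phi$. This gives $\Delta\ln p_\phi=c_7\Delta p+c_8\delta$, with $|c_7|\le0.182$ and $|c_8|\le7.2\times10^{-4}$. Equations (2.6) and (2.4) then read

$$2h=s+c_7\Delta p+(c_8-n)\delta,\qquad -\xi=\bar\rho\,\Delta p+\bar p\,\rho^Lh .$$

After eliminating $\Delta p$ and $\delta$, the coefficient of $h$ differs from 2 by less than $0.0325$. Hence

$$h=h_ss+h_uu+h_\xi\frac{\xi}{\bar\rho},\qquad 0.492\le h_s\le0.509,\quad |h_u|\le9\times10^{-4},\quad |h_\xi|\le0.093. \tag{3.6}$$

Write $w=\Gamma\theta$, where $\Gamma=\iota\beta/\rho$ is the velocity gradient on the sky. Then (2.5) gives

$$\Delta\ell=k+\frac{-\bar\Gamma\xi+\bar\theta\,\Gamma^L\left[(1+2\gamma)u-(\frac32+\gamma)h\right]}{1+w_*}+\tilde g\,(2u-h),$$

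where now $0\le\gamma\le4\times10^{-5}$, $|w_*|\le8.7\times10^{-4}$ and $0\le\tilde g\le1.51\max(m,m')$.

We insert (3.6) and collect the $u$ and $s$ parts of the last term in $E$. This yields (3.3) for $i=3,4$, with $P_i=-Q_i$ and

$$\left|\frac{W_i}{\bar\theta_i\Gamma_i^L}-1\right|\le0.003,\qquad 0.736\le\lambda_i\le0.765,\qquad \left|\frac{Q_i}{\bar\Gamma_i}-1\right|\le0.04, \tag{3.7}$$

$$|E_i|\le E_*\equiv V^2\,(3.03|u|+0.77|s|). \tag{3.8}$$

For the bound on $Q_i$ we used $|\bar\theta|/\bar\rho\le0.1737$ and $\bar\rho\,\bar\Gamma\ge\iota(\beta+\beta')/4$. The latter gives $\tilde g/(\bar\rho\,\bar\Gamma)\le6.04V/\iota\le0.152$.

Two observable quantities describe the systemic pair:

$$S=\ell_3-\ell_4,\qquad R=\left[\frac{\max(A_3,A_4)}{\min(A_3,A_4)}\right]^{3/4}.$$

Assume $R\le2$. We have $\Gamma=\iota\sqrt\mu\,\rho^{-3/2}(1-2m)^{-3/4}$ and $\rho^2=\iota\sigma p_\phi/(AN)$. In each configuration, $\Gamma_3/\Gamma_4$ therefore equals $(A_3/A_4)^{3/4}$ to within a factor $1.013$. With (3.7), this gives

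$$|Q_3-Q_4|\le(1.1R-1)\min(Q_3,Q_4). \tag{3.9}$$

Finally, $W_3>0>W_4$, and their difference $T=W_3-W_4$ satisfies

$$0.989\left[\min(S,S')-1.51V^2\right]\le T\le0.71V. \tag{3.10}$$

For the upper bound, let $d=x_3-x_4$, so that $T\le1.003\,d\max_i\bar\Gamma_i$. In each configuration, $d\min_i\Gamma_i\le w_3-w_4\le0.3474V$ and $\max_i\Gamma_i\le2.026\min_i\Gamma_i$. These three inequalities give the claim.

For the lower bound, let $q_i=(\Gamma_i'/\Gamma_i)^{1/2}$. The two numbers $q_3,q_4$ differ by at most a factor $1.013$. Using $\Gamma^L\ge\sqrt{\Gamma\Gamma'}$ and the inequality between arithmetic and geometric means,

$$T\ge\frac{0.997}{2}\sum_{i=3,4}\left(q_i|w_i|+\frac{|w_i'|}{q_i}\right)\ge0.99\sqrt{(w_3-w_4)(w_3'-w_4')}.$$

By (2.5), $S\le1.51V^2+1.001\,(w_3-w_4)$, which completes the proof of (3.10). The same inequality shows that $S\le0.356V$.

## 4 Results

**Theorem.** *Fix the disk orientation and $V\le1/200$. Suppose that the data $(x_i,Z_i,\dot Z_i)$ of four masers satisfy*

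$$R\le2,\qquad S>S_*\equiv0.08\,(R-0.9)\,V+6V^2. \tag{4.1}$$

*Then at most one admissible configuration reproduces them. The data thus determine $M$, $D$, $K$, $x_0$, all four radii and azimuths, and, through (2.7), the Hubble constant.*

*More generally, let two admissible configurations satisfy (4.1), have the same $x_i$ and $A_i$, and obey $|\Delta\ell_i|\le\varepsilon$. With $G=\min(S,S')-S_*$,*

$$|\Delta\ln D|\le\frac{38\,\varepsilon}{G},\qquad |\Delta\ln M|\le\frac{52\,\varepsilon}{G},\qquad |\Delta\ln K|\le\frac{2.5\,V\varepsilon}{G}. \tag{4.2}$$

*If both have $Z_c\ge V$, then also $|\Delta\ln H_0|\le41\,\varepsilon/G$.*

**Proof.** The relations (3.3) keep their form when $k,u,s,\xi,\Delta\ell_i,E_i$ all change sign. We may therefore assume $\xi\ge0$.

*Step 1: the recession redshift.* Average the systemic relations with weights $|W_4|/T$ and $W_3/T$. The terms in $u$ cancel and leave

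$$k-\langle Q\rangle\xi=B,\qquad |B|\le\varepsilon+E_*+\frac T4|\lambda_3-\lambda_4||s|\le\varepsilon+E_*+0.0052V|s|, \tag{4.3}$$

where $\langle Q\rangle$ is the weighted mean of $Q_3$ and $Q_4$. By (3.8) and $V\le1/200$,

$$|B|\le\varepsilon+V(0.0091|s|+0.0152|u|).$$

*Step 2: the mass-to-distance ratio.* For $i=1,2$, equations (3.3) and (4.3) give

$$W_i(u-\lambda_is)=\Delta\ell_i-B-(\langle Q\rangle+P_i)\,\xi\le\varepsilon+|B|.$$

Since $W_1>0>W_2$, these two inequalities bound $u$ from above and from below:

$$|u|\le0.057|s|+\frac{\varepsilon+|B|}{0.18V}.$$

We insert the bound on $B$ and solve for $|u|$. Returning to (3.8) and (4.3), we obtain

$$|u|\le0.118|s|+\frac{12.2\,\varepsilon}{V},\qquad E_*\le1.13V^2|s|+0.19\,\varepsilon,\qquad |B|\le0.011V|s|+1.19\,\varepsilon. \tag{4.4}$$

*Step 3: the position of the black hole.* Average the high-velocity relations with weights proportional to $|W_2|$ and $W_1$. Again $u$ cancels, and (3.5) gives

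$$|k+\langle P\rangle\xi|\le\varepsilon+\tfrac12(1.09V)(0.058)|s|,\qquad \langle P\rangle>0 .$$

Subtracting (4.3) and using $\langle P\rangle\xi\ge0$, we find

$$0\le\langle Q\rangle\xi\le0.043V|s|+2.19\,\varepsilon. \tag{4.5}$$

*Step 4: the absolute scale.* The difference of the two systemic relations is

$$T(u-\lambda s)=\Delta\ell_3-\Delta\ell_4+(Q_3-Q_4)\,\xi-E_3+E_4,$$

where $\lambda\ge0.736$ is a weighted mean of $\lambda_3$ and $\lambda_4$. By (4.4) and (3.10), the left side has modulus at least $0.618T|s|-8.67\varepsilon$. By (3.9), (4.4) and (4.5), the right side has modulus at most

$$\left[0.043(1.1R-1)V+2.26V^2\right]|s|+5.01\,\varepsilon .$$

The lower bound in (3.10) now gives

$$0.611\left[\min(S,S')-0.078(R-0.9)V-5.3V^2\right]|s|\le13.7\,\varepsilon .$$

The bracket is at least $G$, so $|s|\le23\varepsilon/G$.

*Step 5: conclusion.* Since $G\le0.356V$, equations (4.3)–(4.5) give $|u|\le7.1\varepsilon/G$ and $|k|\le2.5V\varepsilon/G$. The bounds (4.2) follow from

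$$\Delta\ln D=k+2u-s,\qquad \Delta\ln M=k+4u-s .$$

The integrand of $I$ is nonincreasing, so $0<KI'/I\le K/(K-1)$. For $Z_c\ge V$, this implies $|d\ln(I/K)/d\ln K|\le1/V$, and the bound on $H_0$ follows.

If $\varepsilon=0$, then $s=u=k=\xi=0$. Equations (3.4) and (3.6) give $h=\delta=0$ for every maser. Finally, $p_\phi$ is strictly monotonic in $\phi$ in the high-velocity sectors, and $p$ is strictly monotonic in the systemic sector. The azimuths therefore agree as well. ∎

Once the configuration is known, the second sky coordinate of any one maser fixes that of the black hole. The theorem also applies to any larger data set that contains such a quadruple.

**Four masers are necessary.** In an edge-on disk, three masers supply nine numbers and involve ten unknowns. By invariance of domain, no continuous map from an open subset of $\mathbb R^{10}$ to $\mathbb R^9$ is injective.

**The four-maser fit has no false interior minima.** By (3.1), the Jacobian of $(\nu,\phi)\mapsto(x,A)$ does not vanish in the admissible sectors. In flat space it is proportional to $3\cos^2\phi-1$. At fixed $x_i$ and $A_i$, the four redshifts are thus smooth functions of $(M,D,K,x_0)$. By (4.2) and (4.5), the Jacobian of this map is invertible wherever (4.1) holds. In the interior of that region, every stationary point of a weighted sum of squared redshift residuals has zero residual, and there is at most one such point.

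**The separation condition is realistic.** UGC 3789 has systemic features at 3230–3278 km s$^{-1}$ and at 3350–3370 km s$^{-1}$. Their mean accelerations are about 1.7 and 2.7–3.0 km s$^{-1}$ yr$^{-1}$, respectively [16], so $R\lesssim1.53$. Taking $cV=900$ km s$^{-1}$ gives $cS_*\lesssim62$ km s$^{-1}$. A pair formed from the two groups has $cS>70$ km s$^{-1}$.

**Aberration changes the published masses.** Ref. [7] uses $r_e\approx\Theta r_d$ on the midline, whereas (2.2) gives $r_e\approx\Theta r_d/K$. The parameter reported there as $M/r_d$ is therefore $M/D=KM/r_d$. The fits themselves are unaffected, but the ratios $M/r_d$ and the inferred masses must be divided by $K=1+H_0r_d$. Table 1 shows the correction.

| Source | $K$ | $M/r_d$ in [7] | Corrected $M/r_d$ | Shift / quoted error |
|---|---|---|---|---|
| UGC 3789 | 1.0109 | $2.242\pm0.009$ | 2.218 | 2.7 |
| NGC 5765b | 1.0277 | $3.670\pm0.013$ | 3.571 | 7.6 |
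| NGC 6264 | 1.0341 | $2.093\pm0.007$ | 2.024 | 9.9 |
| NGC 6323 | 1.0262 | $0.901\pm0.005$ | 0.878 | 4.6 |
| CGCG 074-064 | 1.0232 | $2.704\pm0.018$ | 2.643 | 3.4 |

*Table 1. Mass-to-distance ratios in $10^5M_\odot$ Mpc$^{-1}$, obtained by rescaling the published values of [7].*

## 5 Discussion and conclusions

We have shown that the general relativistic megamaser model determines the Hubble constant without a prior on any dimensional quantity. Four masers suffice, even when their radii and azimuths and the position and redshift of the black hole are all unknown. The result covers both SdS and a universe with matter.

The physical mechanism is that of the Keplerian method [1, 2]: the rotation curve, the systemic velocity gradient and the acceleration together fix a length. Indeed, setting $\lambda=0$ and $3/4$ in (3.3) and ignoring $P_i$ and $E_i$ recovers the familiar scaling

$$D\propto(\ell_1-\ell_2)^{2/3}(\ell_3-\ell_4)^{4/3}$$

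at fixed positions and accelerations. What is new is the proof that this information remains sufficient, globally, without coincidences among the orbits and with the full relativistic observables.

The result has limits. We have not fitted data, and we give no new numerical value of $H_0$. The constants in (4.2) are conservative, since the scaling above suggests a sensitivity near $8\varepsilon/(3S)$. The bound guarantees stability against redshift errors but does not replace a statistical error analysis. Warps, eccentricity and disk self-gravity lie outside the model. Peculiar velocities must still be removed from $K$ before (2.7) is used, as in [3, 4]. Extending the argument to a disk of unknown warp is the natural next step.

## A Bounds on light bending

We prove that, for $0<\nu\le2.5\times10^{-5}$, $|\phi|\le100^\circ$ and $0\le\iota\le1$,

$$\left|\frac{p}{\sin\phi}-1\right|\le10\nu,\qquad |p_\phi-\cos\phi|,\ |\nu p_\nu|,\ |\nu p_{\nu\phi}|\le24\nu,\qquad |p_{\phi\phi}+\sin\phi|\le91\nu. \tag{A.1}$$

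Lagrange inversion of $m=\nu(1-2m)^{-1/2}$ shows that $F=1+2\nu+\frac{15}{2}\nu^2+\dots$ has positive coefficients. Its radius of convergence is $1/\sqrt{27}$. Evaluating it at $0.002$ gives $|F(\zeta)-1|\le2.02|\zeta|$ for all complex $|\zeta|\le0.002$.

Now let $\nu$ and $\phi$ be complex, with

$$|\nu|\le10^{-3},\qquad |\mathrm{Re}\,\phi|\le\tfrac{5\pi}{9}+\tfrac12,\qquad |\mathrm{Im}\,\phi|\le\tfrac12 .$$

Since $|1-\cos\phi|=\cosh(\mathrm{Im}\,\phi)-\cos(\mathrm{Re}\,\phi)$, we have $|1-\cos\psi|\le1.753$. The function $\psi^2$ is a power series in $1-\cos\psi$ with positive coefficients and radius of convergence 2. It is therefore holomorphic on this domain, and $|\psi|\le2.43$.

Put $\alpha=(1-\tau)\psi$. Equation (2.3) becomes

$$\tau=(1-\tau)\int_0^1\left[F\!\left(\nu\,\frac{\sin t\alpha}{\sin\alpha}\right)-1\right]dt . \tag{A.2}$$

For $|\tau|\le0.01$ we have $|\alpha|\le\alpha_0=2.455$. By the product formula for the sine, $\sin t\alpha/\sin\alpha$ is even in $\alpha$ and has nonnegative Taylor coefficients. Its modulus is thus at most $\sin t\alpha_0/\sin\alpha_0<1.58$. The right side of (A.2) is bounded by

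$$1.01\times2.02\,|\nu|\,\frac{\tan(\alpha_0/2)}{\alpha_0}\le2.33\,|\nu|<0.01 .$$

By Rouché's theorem, (A.2) has exactly one root in $|\tau|\le0.01$, and this root is simple. It is holomorphic in $(\nu,\phi)$ and obeys $|\tau|\le2.33|\nu|$. It vanishes at $\nu=0$, so for real arguments it describes the direct image.

Next, we use

$$\frac{\sin\alpha}{\sin\psi}-1=\cos\tau\psi-1-\cos\psi\,\frac{\sin\tau\psi}{\sin\psi},$$

together with $|\cos\psi|\le\cosh\frac12<1.128$ and $|\psi/\sin\psi|\le2.43/\sin2.43<3.73$. The left side is then at most $10|\nu|$ in modulus, which is the first bound in (A.1).

It follows that $(p-\sin\phi)/\nu$ is holomorphic and bounded by $11.3$. Cauchy's estimates, with radius $1/2$ in $\phi$ and $9.75\times10^{-4}$ in $\nu$, give the remaining bounds.
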